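\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pc}{\preccurlyeq}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Twisted root maps of complex polynomials]{Spectral order and twisted
root maps of complex polynomials}
\author{Claude}
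\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea proved that a hyperbolic polynomial is the minimum, in the spectral
order, of its orbit under the Laguerre--P\'olya operators that preserve root
sums. We extend this theorem to all complex polynomials, and to every linear
operator for which it holds on the hyperbolic polynomials of the given degree.
The sum of a function over the zeros does not decrease if the function is
superharmonic and convex in the real direction, and no other locally bounded
function has this property in all degrees. These functions define a partial
ordering which extends classical majorization. We show that it is the closure
of the relation generated by the operators $(1-\la D)e^{\la D}$ acting on
factors. We also determine the operators involved, thereby answering two
questions of Borcea.
\end{abstract}

\maketitle

\section*{Introduction}

Once a linear operator $T$ is known to preserve polynomials with only real
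zeros, one would like to compare the zeros of $T(P)$ with those of $P$. When
the zeros of $P$ are real, the theory of majorization provides such a
comparison. When they are not, classical results tell us that they are drawn
towards the real axis, but say little about their motion along it. The purpose
of this paper is to find the comparison which is valid in the whole plane and
accounts for both effects.

Let $\Pi_n$ be the space of complex polynomials of degree at most $n$, let
$\cC_n$ be the set of monic polynomials of degree $n$, and let
$\cH_n\subset\cC_n$ consist of the \emph{hyperbolic} ones, whose zeros are all
real. We write $\cZ(P)$ for the multiset of zeros of $P$, and for
$\phi:\bC\to\bR$ we put
$$S_\phi(P)=\sum_{w\in\cZ(P)}\phi(w),\qquad p_k(P)=\sum_{w\in\cZ(P)}w^k .$$
A real $n$-tuple $X$ is \emph{majorized} by a real $n$-tuple $Y$, written
$X\prec Y$, if $\sum f(X_j)\le\sum f(Y_j)$ for all convex $f:\bR\to\bR$; see
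\cite{MO}. The ordering induced on $\cH_n$ is called the spectral order. Let
$D=d/dz$, and let $\cA'$ be the monoid of operators
\begin{equation}\label{LP}
e^{-a^2D^2}\prod_{k}T_{\la_k},\qquad\text{where }T_\la=(1-\la D)e^{\la D},
\quad a,\la_k\in\bR,\quad\sum_k\la_k^2<\infty .
\end{equation}
These are the linear operators that preserve each $\cH_n$ together with root
sums \cite[Corollary 4]{B1}. Our point of departure is the following result of
Borcea \cite[Theorem 6]{B1} on the twisted root maps $\cZ\circ T$; see also
\cite{BS}.

\begin{theorem}\label{borcea}
If $P\in\cH_n$ and $T\in\cA'$, then $\cZ(P)\prec\cZ(T(P))$.
\end{theorem}

Following \cite{B1}, we denote by $\cB_n$ the monoid of all linear operators
$T$ on $\bC[z]$ such that $T(P)\in\cH_n$ and $\cZ(P)\prec\cZ(T(P))$ for every
$P\in\cH_n$. Thus $\cA'\subseteq\cB_n$. Borcea \cite{B2} went on to show that
the operators in $\cA'$ preserve the spectral order, and Borcea and Br\"and\'en
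\cite{BB} characterized all linear operators which do so. Their theorem implies
that $\cB_n$ contains the Walsh (or finite free) convolution with any
$q\in\cH_n$ such that $p_1(q)=0$; see \cite[\S1.1]{LR}.

Much less is known for $P\in\cC_n$. Majorization of vectors in $\bR^2$ is the
wrong notion here \cite[Proposition 1]{B1}. Borcea and Shapiro \cite{BS}
conjectured that $\Re\cZ(P)\prec\Re\cZ(T_\la(P))$, and Conjecture 1 of
\cite{B1} states that for $T\in\cA'$ at least one of the relations
\begin{equation}\label{two}
\Re\cZ(P)\prec\Re\cZ(T(P)),\qquad \Im\cZ(T(P))\prec\Im\cZ(P)
\end{equation}
holds. Pereira \cite{P} treated Borcea's conjecture by matrix methods. Indeed,
$P-\la P'$ is the characteristic polynomial of a Hermitian perturbation of a
normal matrix with spectrum $\cZ(P)$, so that a theorem of Ky Fan gives the
second relation for all $T\in\cA'$; we regard this relation as known. However,
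it is void for hyperbolic $P$, while the first relation is false in general.
Hence \eqref{two} does not provide an extension of Theorem~\ref{borcea}, and we
are led to the following question.

\begin{problem}\label{pb1}
Find all functions $\phi:\bC\to\bR$ such that $S_\phi(P)\le S_\phi(T(P))$ for
all $n$, all $P\in\cC_n$ and all $T\in\cA'$, or all $T\in\cB_n$.
\end{problem}

We show that among locally bounded functions both versions of
Problem~\ref{pb1} have the same answer, namely the cone $\cK$ defined next.
Throughout, $x$ and $y$ are the real coordinates in $\bC$.

\begin{definition}\label{order}
For a convex open set $\Omega\subseteq\bC$, let $\cK(\Omega)$ be the cone of
continuous functions $\phi:\Omega\to\bR$ which are superharmonic, and convex
on every horizontal segment. For smooth $\phi$ this means that
$$\phi_{xx}\ge0\qquad\text{and}\qquad\Delta\phi=\phi_{xx}+\phi_{yy}\le 0 .$$
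Put $\cK=\cK(\bC)$. For $P,Q\in\cC_n$ we write $P\pc Q$ if
$S_\phi(P)\le S_\phi(Q)$ for all $\phi\in\cK$. We call $\pc$ the
\emph{complex spectral order}.
\end{definition}

This is a partial ordering, since for any smooth $\psi$ with compact support
both $C(x^2-2y^2)$ and $\psi+C(x^2-2y^2)$ lie in $\cK$ when $C$ is large. On
$\cH_n$ it coincides with the spectral order. Indeed, functions in $\cK$ are
convex on $\bR$; conversely, a convex function on $\bR$ is a locally uniform
limit of smooth convex functions $f$ with bounded second derivative, and then
$f(x)-Cy^2\in\cK$ for large $C$. Finally, $P\pc Q$ implies
$\Im\cZ(Q)\prec\Im\cZ(P)$, because $-g(y)\in\cK$ for every convex $g$.

In \S1 we prove a trace formula for deformations of a complex polynomial along
a hyperbolic curve (Theorem~\ref{trace}). It is closely related to work of
Stahl \cite{S}, Hein\"avaara \cite{H} and Long \cite{L} on pairs of Hermitian
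matrices.

In \S2 we obtain our main result, Theorem~\ref{main}: every $P\in\cC_n$ is the
global minimum of its $\cB_n$-orbit in the complex spectral order, and the cone
$\cK$ cannot be enlarged. This contains both Theorem~\ref{borcea} and the
second relation in \eqref{two}. We also show that $\cB_n$ consists of Walsh
convolutions only (Corollary~\ref{monoid}).

In \S3 we prove that, conversely, the operators $T_\la$ generate the complex
spectral order if they are allowed to act on factors and limits are taken
(Theorem~\ref{gen}).

In \S4 we answer parts (i) and (ii) of Problem 2 in \cite{B1}, and we decide
for which operators the first relation in \eqref{two} always holds. We also
show that, in contrast with Theorem~\ref{borcea}, the order-preserving property
found in \cite{B2,BB} does not extend to complex polynomials.

\section{Hyperbolic deformations and a trace formula}

Let $n\ge2$ and let $P\in\cC_n$ have zeros $x_j+iy_j$, $1\le j\le n$. The real
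polynomial
$$F_P(z,t)=\prod_{j=1}^n(z-x_j-ty_j)$$
is hyperbolic in $z$ for real $t$, and it reduces to $P(z)$ for $t=i$.

\begin{definition}\label{def}
A polynomial $F\in\bR[z,t]$ is a \emph{hyperbolic deformation} of $P$ if
$F-F_P$ has total degree at most $n-2$ and $F(\cdot,t)\in\cH_n$ for all
$t\in\bR$.
\end{definition}

Given such an $F$, let $h(z,a,b)=b^nF(z/b,a/b)$ be its homogenization. Then
$h(\cdot,a,b)\in\cH_n$ for all $(a,b)\in\bR^2$; for $b=0$ this holds because
$h(z,a,0)=\prod_j(z-ay_j)$. Let $\Lambda(a,b)$ be the largest zero of
$h(\cdot,a,b)$ and define the compact convex set
$$K_F=\{x+iy\mid bx+ay\le\Lambda(a,b)\text{ for all }(a,b)\in\bR^2\}.$$
If $y\notin\{y_1,\dots,y_n\}$, then $t\mapsto F(x+ty,t)$ is a real polynomial
of degree $n$. Denote by $\tau_1,\dots,\tau_r$ its zeros in the open upper
half-plane, counted with multiplicity, and set
\begin{equation}\label{AB}
A(x,y)=\frac1\pi\sum_{k=1}^r\Im\tau_k,\qquad
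B(x,y)=\frac1{2\pi}\sum_{k=1}^r
\log\left|\frac{i-\bar\tau_k}{i-\tau_k}\right| .
\end{equation}
Both functions are defined almost everywhere, and both are nonnegative. The
main result of this section is the following identity.

\begin{theorem}\label{trace}
Suppose that $y_1,\dots,y_n$ are distinct. Let $F$ be a hyperbolic deformation
of $P$ and put $Q(z)=F(z,i)$. Then $A$ and $B$ are integrable and vanish
outside $K_F$, and for every smooth $\phi:\bC\to\bR$ one has
\begin{equation}\label{formula}
S_\phi(Q)-S_\phi(P)=\iint\big(A\,\phi_{xx}-B\,\Delta\phi\big)\,dx\,dy .
\end{equation}
In particular, $P\pc Q$.
\end{theorem}

Positive densities built from the non-real zeros of a hyperbolic curve go back
to Stahl's proof of the BMV conjecture \cite{S}. For determinantal $F$, the
function $A$ is a variant of the density of Hein\"avaara's tracial joint
spectral measure \cite{H}, with the origin moved to infinity. The term
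containing $B$ corresponds to Long's comparison between the eigenvalues of a
non-normal matrix and the trace of its Weyl calculus \cite[Appendix B]{L}. We
need the two terms together, and we give a direct proof without matrices. It
rests on three lemmas, the first of which is a form of the Poisson--Jensen
formula.

\begin{lemma}\label{jensen}
Let $f$ and $f_0$ be real polynomials of degree $n$ with $\deg(f-f_0)\le n-2$.
Assume that $f_0$ has only real zeros and that $f(i)\ne0$. Let $\tau_k$ be the
zeros of $f$ in the open upper half-plane and put $\ell=\log|f/f_0|$. Then
$$\int_\bR\ell(t)\,dt=2\pi\sum_k\Im\tau_k,\qquad
\frac1\pi\int_\bR\frac{\ell(t)\,dt}{1+t^2}
=\ell(i)+\sum_k\log\left|\frac{i-\bar\tau_k}{i-\tau_k}\right| .$$
\end{lemma}

\begin{proof}
For $s>0$, the Poisson integral of $\log|t-\tau|$ at the point $is$ equals
$\log|is-\tau|$ if $\Im\tau\le0$, and $\log|is-\bar\tau|$ if $\Im\tau>0$.
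Summing over the zeros of $f$ and $f_0$ we get, whenever $f(is)\neq0$,
$$\frac1\pi\int_\bR\frac{s\,\ell(t)}{s^2+t^2}\,dt
=\ell(is)+\sum_k\log\left|\frac{is-\bar\tau_k}{is-\tau_k}\right| .$$
The case $s=1$ is the second identity. Since $\ell(t)=O(|t|^{-2})$ as
$t\to\infty$ in $\bC$, the first one follows on multiplying by $s$ and letting
$s\to\infty$.
\end{proof}

\begin{lemma}\label{support}
If $x+iy\notin K_F$, then $t\mapsto F(x+ty,t)$ has only real zeros.
\end{lemma}

\begin{proof}
A real form $h$ is called hyperbolic with respect to a vector $e$ if
$h(e)\ne0$ and $s\mapsto h(u+se)$ has only real zeros for every real vector
$u$. By G\aa rding's theorem \cite{G}, $h$ is then also hyperbolic with respect
to every $v$ for which all zeros of $s\mapsto h(v+se)$ are negative.

Our form $h$ is hyperbolic with respect to $e=(1,0,0)$. Choose $(a,b)$ with
$bx+ay>\Lambda(a,b)$. Then G\aa rding's theorem applies to
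$v=b(x,0,1)+a(y,1,0)$. Hence the restriction of $h$ to the plane spanned by
$(x,0,1)$ and $(y,1,0)$, which contains $v$, is a product of nonzero real
linear forms. It remains to note that
$F(x+ty,t)=h\big((x,0,1)+t(y,1,0)\big)$.
\end{proof}

\begin{lemma}\label{fubini}
If $y_1,\dots,y_n$ are distinct, then the function
$$L(x,y,t)=\log\left|\frac{F(x+ty,t)}{F_P(x+ty,t)}\right|$$
is integrable on $[-\rho,\rho]^2\times\bR$ for every $\rho>0$.
\end{lemma}

\begin{proof}
Put $I(t)=\iint_{[-\rho,\rho]^2}|L|\,dx\,dy$. Factoring $F$ and $F_P$ in $z$
and integrating first in $x$, we see that $I$ is bounded on bounded sets. It
is thus enough to consider large $|t|$.

Let $c>0$. At the two points $z=x_j+ty_j\pm c/|t|$ one has
$|F-F_P|\le C|t|^{n-2}$ for $|t|\ge\max(1,c)$, with $C$ independent of $c$. For
large $|t|$ the values of $F_P$ at these points have opposite signs and modulus
at least $c\kappa|t|^{n-2}$, where
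$\kappa=\frac12\min_j\prod_{k\ne j}|y_j-y_k|>0$. Taking $c>C/\kappa$, we
conclude that the zeros of $F(\cdot,t)$ are $x_j+ty_j+\ve_j$, $1\le j\le n$,
with $|\ve_j|\le c/|t|$. Therefore
$$|L|\le\sum_{j=1}^n\big|\log|1-\ve_j/u_j|\big|,\qquad
u_j=x-x_j+t(y-y_j).$$
On the square we have $|u_j|\le C_1|t|$ for a constant $C_1$. If $\ve_j\neq0$,
then for fixed $x$ the substitution $v=u_j/\ve_j$ bounds the integral in $y$ of
the $j$th term by
$$\frac{|\ve_j|}{|t|}\int_{|v|\le C_1|t/\ve_j|}\big|\log|1-1/v|\big|\,dv
=O\!\left(\frac{|\ve_j|}{|t|}\log\frac{|t|}{|\ve_j|}\right)
=O\!\left(\frac{\log|t|}{t^2}\right).$$
Hence $I(t)=O(t^{-2}\log|t|)$, which is integrable at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trace}]
For almost all $(x,y)$, Lemma~\ref{jensen} applies to $f(t)=F(x+ty,t)$ and
$f_0(t)=F_P(x+ty,t)$. It gives
\begin{equation}\label{ints}
\int_\bR L\,dt=2\pi^2A,\qquad
\frac1\pi\int_\bR\frac{L\,dt}{1+t^2}
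=\log\left|\frac{Q(x+iy)}{P(x+iy)}\right|+2\pi B .
\end{equation}
By Lemma~\ref{fubini}, $A$ and $B$ are locally integrable, and by
Lemma~\ref{support} they vanish outside $K_F$.

Assume first that $\phi$ has compact support. For fixed real $t$, the function
$L$ depends only on $x+ty$. Thus $\partial_y^2L=t^2\partial_x^2L$ in the sense
of distributions, and so
$$\frac1{\pi(1+t^2)}\iint L\,\Delta\phi\,dx\,dy
=\frac1\pi\iint L\,\phi_{xx}\,dx\,dy .$$
We integrate this over $t\in\bR$. Lemma~\ref{fubini} allows us to change the
order of integration, and \eqref{ints} yields
$$\iint\big(\log|Q/P|+2\pi B\big)\Delta\phi\,dx\,dy
=2\pi\iint A\,\phi_{xx}\,dx\,dy .$$
Since $\iint\log|Q/P|\,\Delta\phi\,dx\,dy=2\pi\big(S_\phi(Q)-S_\phi(P)\big)$,
this is \eqref{formula}. Both sides of \eqref{formula} are distributions with
compact support, so the identity extends to all smooth $\phi$. The last
assertion follows because the mollifications of a function in $\cK$ belong to
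$\cK$ and converge to it locally uniformly.
\end{proof}

\begin{remark}
For $P=z^2+1$ and $F=z^2-t^2-1$ we have $Q=z^2$, and $K_F$ is the unit disk. On
this disk, with $s=\sqrt{1-x^2-y^2}$, one finds that
$$A=\frac{s}{\pi(1-y^2)},\qquad B=\frac1{2\pi}\log\frac{1+s}{1-s}.$$
Both functions have integral $1$, in agreement with \eqref{formula} for
$\phi=x^2-y^2$ and $\phi=y^2$.
\end{remark}

\begin{remark}
Let $H$ be a Hermitian matrix and $Y$ a real diagonal matrix. Then
$\det(z-H-tY)$ is a hyperbolic deformation of the polynomial whose zeros are
the diagonal entries of $H+iY$. By Theorem~\ref{trace} and continuity, the
diagonal of $H+iY$ precedes its spectrum in the complex spectral order. This
statement contains both Schur's theorem on the diagonal of a Hermitian matrix
and Ky Fan's theorem on the imaginary parts of eigenvalues \cite[Ch.~9]{MO}.
\end{remark}

\section{Complex spectral order and hyperbolicity preservers}

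We can now solve Problem~\ref{pb1}. The case $n=1$ is trivial, since operators
in $\cB_1$ fix $\cC_1$ pointwise.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] If $n\ge2$, $P\in\cC_n$ and $T\in\cB_n$, then $P\pc T(P)$. More
precisely, put $q=T(z^n)$ and $K=\conv\cZ(P)+\conv\cZ(q)$, and let $\Omega$ be
a convex open set containing $K$. Then $S_\phi(P)\le S_\phi(T(P))$ for all
$\phi\in\cK(\Omega)$, and if $\phi$ is also smooth, then
\begin{equation}\label{quant}
S_\phi(T(P))-S_\phi(P)\ge\tfrac12\,p_2(q)\min_K\phi_{xx}.
\end{equation}
\item[(ii)] Conversely, let $\phi:\bC\to\bR$ be locally bounded. If
$S_\phi(P)\le S_\phi(T_\la(P))$ for all monic $P$ and all $\la\in\bR$, then
$\phi\in\cK$.
\end{enumerate}
\end{theorem}

For the proof we need to know what the operators in $\cB_n$ look like. Every
$q\in\cC_n$ can be written uniquely as $q=\sum_{k=0}^nc_kD^kz^n$, with $c_0=1$.
The \emph{Walsh convolution} with $q$ is the operator
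$W_q=\sum_{k=0}^nc_kD^k$ on $\Pi_n$. It is determined by the relations
$W_q\big((z-t)^n\big)=q(z-t)$, $t\in\bR$. We shall use the theorem of Walsh
\cite{W}, \cite[Theorem (18,1)]{M}: if $P\in\cC_n$ and $\cZ(P)$ lies in a
closed half-plane $H$, then $\cZ(W_q(P))\subset H+\cZ(q)$. Applied to all such
half-planes, it gives
\begin{equation}\label{walsh}
\cZ(W_q(P))\subset\conv\cZ(P)+\conv\cZ(q).
\end{equation}
In particular, $W_q(\cH_n)\subseteq\cH_n$ if $q\in\cH_n$. We call $q$
\emph{centered} if $p_1(q)=0$, that is, if $c_1=0$. Comparing the three top
coefficients, we see that for centered $q$ and any $P\in\cC_n$,
\begin{equation}\label{moments}
p_1(W_q(P))=p_1(P),\qquad p_2(W_q(P))=p_2(P)+p_2(q).
\end{equation}

It is known that hyperbolicity preservers which commute with $D$ are Walsh
convolutions; see \cite[\S1]{LR}. In the next lemma no commutation is assumed.

\begin{lemma}\label{structure}
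Let $n\ge2$ and let $T$ be a linear operator with $T(\cH_n)\subseteq\cH_n$.
Suppose that $p_1(T(P))=p_1(P)$ and $p_2(T(P))\ge p_2(P)$ for all $P\in\cH_n$,
as is the case if $T\in\cB_n$. Then $T|_{\Pi_n}=W_q$ with $q\in\cH_n$ centered.
\end{lemma}

\begin{proof}
Let $P=\prod_j(z-x_j)$. The difference $p_2(T(P))-p_2(P)$ is $-2$ times the
coefficient of $z^{n-2}$ in $T(P)-P$, so it is affine in each $x_j$. Being
nonnegative on $\bR^n$, it equals a constant $\sigma^2$.

For $t\in\bR$, write $T\big((z-t)^n\big)=q_t(z-t)$. Then $q_t\in\cH_n$,
$p_1(q_t)=0$ and $p_2(q_t)=\sigma^2$. The zeros of $q_t$ therefore lie in
$[-|\sigma|,|\sigma|]$, and its coefficients are bounded functions of $t$. They
are also polynomials in $t$, so $q_t=q$ does not depend on $t$. As the
polynomials $(z-t)^n$ span $\Pi_n$, we get $T|_{\Pi_n}=W_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} \textup{(i)}]
By Lemma~\ref{structure} we may assume that $T=W_q$, where $q\in\cH_n$ is
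centered; nothing else about $T$ will be used. Let $q_1,\dots,q_n$ be the zeros
of $q$. Note that $K$ contains $\cZ(P)$, since $0\in\conv\cZ(q)$, and that it
contains $\cZ(T(P))$ by \eqref{walsh}.

\emph{Step 1: $\phi$ is smooth and the zeros of $P$ have distinct imaginary
parts.} Put $F(z,t)=\sum_kc_k\,\partial_z^kF_P(z,t)$. Since $c_1=0$, the
polynomial $F-F_P$ has total degree at most $n-2$. For real $t$ we have
$F(\cdot,t)=W_q(F_P(\cdot,t))\in\cH_n$. Thus $F$ is a hyperbolic deformation of
$P$, and $F(\cdot,i)=T(P)$. Its homogenization is
$$h(z,a,b)=\sum_kc_kb^k\,\partial_z^k\prod_j(z-bx_j-ay_j),$$
which is the Walsh convolution of $\prod_j(z-bx_j-ay_j)$ with
$\prod_j(z-bq_j)$. By \eqref{walsh},
$$\Lambda(a,b)\le\max_j(bx_j+ay_j)+\max_jbq_j=\max_{x+iy\in K}(bx+ay),$$
so $K_F\subseteq K$. Formula \eqref{formula} for the function $x^2-y^2$,
combined with \eqref{moments}, shows that $\iint A\,dx\,dy=\frac12p_2(q)$. Now
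multiply $\phi$ by a smooth cutoff function which has compact support in
$\Omega$ and equals $1$ near $K$. Since $A,B\ge0$ and $\Delta\phi\le0$ on $K$,
formula \eqref{formula} gives \eqref{quant}.

\emph{Step 2: The general case.} Both sides of \eqref{quant} depend
continuously on the zeros of $P$, and the condition $K\subset\Omega$ is open.
Hence \eqref{quant} holds for every $P$. If $\phi\in\cK(\Omega)$ is not smooth,
its mollifications belong to $\cK(\Omega')$ for a smaller convex neighborhood
$\Omega'$ of $K$ and converge to $\phi$ uniformly on $K$. The inequality
$S_\phi(P)\le S_\phi(T(P))$ follows in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} \textup{(ii)}]
\emph{Step 1: Convexity and continuity.} For $P\in\cC_2$ one has
$T_\la(P)=P-\la^2$. Taking $P=(z-w)^2$ and $P=(z-w)^2+\la^2$ we obtain
$$\phi(w+i\la)+\phi(w-i\la)\le2\phi(w)\le\phi(w+\la)+\phi(w-\la).$$
A locally bounded midpoint convex function of a real variable is convex, and
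its local Lipschitz constants are controlled by its local bounds. So $\phi$ is
convex in $x$, concave in $y$, and continuous.

\emph{Step 2: Superharmonicity.} Let $\cK'$ be the set of continuous functions
satisfying the hypothesis. It is a convex cone, closed under locally uniform
limits, and it contains the affine functions by \eqref{moments}. If
$\cZ(\tilde P)=w+\ve\cZ(P)$ with $w\in\bC$ and $\ve>0$, then
$\cZ(T_{\ve\la}(\tilde P))=w+\ve\cZ(T_\la(P))$. Hence $\cK'$ is also invariant
under $\phi(z)\mapsto\phi(w+\ve z)$. It follows that the mollifications of
$\phi$ lie in $\cK'$, so we may assume that $\phi$ is smooth. It follows
further that $\cK'$ contains the quadratic term of the Taylor expansion of
$\phi$ at any point $w$. This term has the form
$$\psi(z)=\tfrac14\Delta\phi(w)\,|z|^2+\Re(cz^2),\qquad c\in\bC .$$

We test $\psi$ on the normalized sections of the exponential series,
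$$E_n(z)=n!\sum_{k=0}^n\frac{z^k}{k!}\in\cC_n .$$
Since $E_n-E_n'=z^n$, we have $T_1(E_n)=(z+1)^n$. Moreover,
$p_2(E_n)=2n-n^2$. The product of the zeros $w_j$ of $E_n$ has modulus $n!$, so
by the arithmetic-geometric mean inequality
$$\sum_{j=1}^n|w_j|^2\ge n\,(n!)^{2/n}\ge n^3/e^2 .$$
If $\Delta\phi(w)>0$, then
$$0\le S_\psi(T_1(E_n))-S_\psi(E_n)
\le\tfrac14\Delta\phi(w)\big(n-n^3/e^2\big)+n(n-1)\Re c,$$
which is false for large $n$. Thus $\Delta\phi\le0$, and the proof is complete.
\end{proof}

The proof of part (i) applies to $W_q$ for every centered $q\in\cH_n$. In
particular it applies to the operators \eqref{LP} without appeal to
Theorem~\ref{borcea}. Together with Lemma~\ref{structure}, it gives the
following description of $\cB_n$.

\begin{corollary}\label{monoid}
For $n\ge2$ and a linear operator $T$ with $T(\cH_n)\subseteq\cH_n$, the
following are equivalent:
\begin{enumerate}
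\item[(i)] $T\in\cB_n$.
\item[(ii)] $p_1(T(P))=p_1(P)$ and $p_2(T(P))\ge p_2(P)$ for all $P\in\cH_n$.
\item[(iii)] $T|_{\Pi_n}=W_q$ for some centered $q\in\cH_n$.
\item[(iv)] $T(P)\in\cC_n$ and $P\pc T(P)$ for all $P\in\cC_n$.
\end{enumerate}
\end{corollary}

Particular choices of $\phi$ give concrete information on the relative position
of $\cZ(P)$ and $\cZ(T(P))$. In part (ii) below, any failure of the first
relation in \eqref{two} is bounded by the contraction of the imaginary parts.
For hyperbolic $P$ the bound is zero.

\begin{corollary}\label{examples}
Let $P$, $T$ and $K$ be as in Theorem~\ref{main} \textup{(i)}. Denote the zeros
of $P$ by $w_j$ and those of $T(P)$ by $w_j'$.
\begin{enumerate}
\item[(i)] $\Im\cZ(T(P))\prec\Im\cZ(P)$.
\item[(ii)] If $f\in C^2(\bR)$ and $0\le f''\le2$, then
$$\sum_jf(\Re w_j)-\sum_jf(\Re w_j')\le\sum_j(\Im w_j)^2-\sum_j(\Im w_j')^2 .$$
\item[(iii)] If $s\in\bR$ and $|s\,\Im w_j|<\pi/2$ for all $j$, then
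$\Re\sum_je^{sw_j}\le\Re\sum_je^{sw_j'}$.
\item[(iv)] Let $\zeta\in\bC$. If $|\Re(z-\zeta)|<|\Im(z-\zeta)|$ for all
$z\in K$, then $|T(P)(\zeta)|\ge|P(\zeta)|$. If
$|\Re(z-\zeta)|>|\Im(z-\zeta)|$ for all $z\in K$, then
$|T(P)(\zeta)|\le|P(\zeta)|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} (i) to $-g(y)$ with $g$ convex, to $f(x)-y^2$, to
$e^{sx}\cos sy$, and to $\pm\log|z-\zeta|$, respectively. In (iii) take
$\Omega=\{|sy|<\pi/2\}$. In (iv) let $\Omega$ be the open sector of angle
$\pi/2$ with vertex $\zeta$, bounded by diagonal rays, that contains $K$.
\end{proof}

\section{A characterization of the complex spectral order}

Theorem~\ref{main} (ii) says that no further test functions can be added to
$\cK$. We now show that the order $\pc$ itself can be recovered from the
operators $T_\la$, provided that they may act on factors.

\begin{definition}\label{move}
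A \emph{move} replaces a product $P_1P_2$ of monic polynomials by
$T_\la(P_1)P_2$, where $\la\in\bR$. We write $P\to Q$ if $Q$ is obtained from
$P$ by a finite, possibly empty, sequence of moves.
\end{definition}

The relation $\to$ is transitive and compatible with products, and
$P\to Q$ implies $P\pc Q$ by Theorem~\ref{main}. On $\cH_n$ the converse holds
as well, with $\deg P_1=2$ in every move: this is the classical description of
majorization by transfers \cite[Ch.~2]{MO}. For complex polynomials we prove
the converse up to approximation of zero distributions. Put
$M_\psi(P)=S_\psi(P)/\deg P$.

\begin{theorem}\label{gen}
For $P,Q\in\cC_n$ the following are equivalent:
\begin{enumerate}
\item[(i)] $P\pc Q$.
\item[(ii)] For all continuous $\psi_1,\dots,\psi_k:\bC\to\bR$ and all $\ve>0$,
there exist non-constant monic polynomials $\tilde P\to\tilde Q$ such that
$$|M_{\psi_j}(\tilde P)-M_{\psi_j}(P)|<\ve,\qquad
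|M_{\psi_j}(\tilde Q)-M_{\psi_j}(Q)|<\ve\qquad(1\le j\le k).$$
\end{enumerate}
\end{theorem}

The proof relies on a sandwich lemma. The method is that of the Hahn--Banach
theorems for additive functionals on semigroups \cite{K}. It produces a
function with no a priori regularity, which is why we assumed only local
boundedness in Theorem~\ref{main} (ii).

\begin{lemma}\label{sandwich}
Let $u,v:\bC\to\bR$ be continuous, and suppose that
$S_u(\tilde P)\le S_v(\tilde Q)$ whenever $\tilde P\to\tilde Q$. Then there
exists $\phi\in\cK$ with $u\le\phi\le v$.
\end{lemma}

\begin{proof}
Let $V$ be the $\bQ$-vector space of finitely supported functions
$m:\bC\to\bQ$, let $V_+$ be the cone of nonnegative ones, and write
$\langle u,m\rangle=\sum_wu(w)m(w)$. For a monic polynomial $R$, let
$[R]\in V_+$ record the multiplicities of its zeros. Since $\to$ is compatible
with products, the set
$$\Gamma=\big\{c\big([\tilde Q]-[\tilde P]\big)\mid c\in\bQ,\ c>0,\
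\tilde P\to\tilde Q\big\}$$
is a convex cone containing $0$. We claim that
\begin{equation}\label{cancel}
m_1,m_2\in V_+\ \text{ and }\ m_2-m_1\in\Gamma\quad\Longrightarrow\quad
\langle u,m_1\rangle\le\langle v,m_2\rangle .
\end{equation}
After clearing denominators we may assume that $m_1=[R_1]$, $m_2=[R_2]$ and
$R_1\tilde Q=R_2\tilde P$, where $\tilde P\to\tilde Q$. Then
$R_1\tilde P\to R_2\tilde P$, and by induction
$R_1^N\tilde P\to R_2^N\tilde P$ for every $N\ge1$. Hence
$$NS_u(R_1)+S_u(\tilde P)\le NS_v(R_2)+S_v(\tilde P).$$
Dividing by $N$ and letting $N\to\infty$ proves \eqref{cancel}.

For $m\in V$ define
$$\rho(m)=\inf\big\{\langle v,m_2\rangle-\langle u,m_1\rangle\mid
m_1,m_2\in V_+,\ m_2-m_1-m\in\Gamma\big\}.$$
The set on the right is not empty, since we may take the negative and positive
parts of $m$. By \eqref{cancel}, the sum of an element of this set and an
element of the corresponding set for $-m$ is nonnegative. So $\rho$ is finite
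and $\rho(0)=0$. Clearly $\rho$ is subadditive and positively homogeneous over
$\bQ$. The Hahn--Banach theorem, whose usual proof applies to real-valued
functionals on a $\bQ$-vector space, yields a $\bQ$-linear map $\Phi:V\to\bR$
with $\Phi\le\rho$.

Put $\phi(w)=\Phi([z-w])$. From $\rho([z-w])\le v(w)$ and
$\rho(-[z-w])\le-u(w)$ we get $u\le\phi\le v$, so $\phi$ is locally bounded.
For $\gamma\in\Gamma$ we have $\rho(-\gamma)\le0$, whence $\Phi(\gamma)\ge0$.
In particular, $S_\phi(R)\le S_\phi(T_\la(R))$ for all monic $R$ and real
$\la$. By Theorem~\ref{main} (ii), $\phi\in\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
If (ii) holds and $\phi\in\cK$, take $k=1$ and $\psi_1=\phi$. Since
$M_\phi(\tilde P)\le M_\phi(\tilde Q)$, we get $M_\phi(P)\le M_\phi(Q)+2\ve$
for every $\ve>0$. This proves (i).

Suppose now that (ii) fails for some $\psi_1,\dots,\psi_k$ and $\ve$. Let
$E\subset\bR^{2k}$ be the closure of the set of vectors
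$\big(M_{\psi_j}(\tilde P),M_{\psi_j}(\tilde Q)\big)_{j=1}^k$ with
$\tilde P\to\tilde Q$ non-constant. Taking products of powers of such pairs
produces all rational convex combinations, so $E$ is convex. It does not
contain the vector associated with $(P,Q)$, and we can separate this vector
strictly from $E$ by a hyperplane. This gives linear combinations $u$ and $v$
of $1,\psi_1,\dots,\psi_k$ such that $S_u(\tilde P)\le S_v(\tilde Q)$ whenever
$\tilde P\to\tilde Q$, while $S_u(P)>S_v(Q)$. The function $\phi\in\cK$
provided by Lemma~\ref{sandwich} satisfies
$$S_\phi(P)\ge S_u(P)>S_v(Q)\ge S_\phi(Q),$$
so (i) fails.
\end{proof}

\section{Related topics and open problems}

\subsection{Orbits of hyperbolic polynomials}

Problem 2 of \cite{B1} asks for a description of $\cB_n$, whether $\cB_n$ is
larger than $\cA'$, and whether the orbit $\cB_nP$ of $P\in\cH_n$ is all of
$P_\pc=\{Q\in\cH_n\mid P\pc Q\}$. Corollary~\ref{monoid} gives the description,
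and the remaining answers follow from it. The second of them shows that the
passage to factors in \S3 cannot be avoided.

\begin{proposition}\label{orbits}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] The monoids $\cA'$ and $\cB_n$ induce the same operators on $\Pi_n$
if and only if $n\le3$.
\item[(ii)] For $P\in\cH_n$ one has $\cB_nP=P_\pc$ if and only if $n=2$ or all
zeros of $P$ coincide.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Corollary~\ref{monoid}, each $T\in\cB_n$ acts on $\Pi_n$ as
$\exp(-\sum_{k=2}^ns_kD^k/k)$, with uniquely determined real numbers $s_k$. For
the operator \eqref{LP} one has $s_2=2a^2+\sum_j\la_j^2$ and
$s_k=\sum_j\la_j^k$ for $k\ge3$. If $n=2$, then $s_2\ge0$ and we may use a
single $T_\la$. If $n=3$, then $T(z^3)=z^3-3s_2z-2s_3$ is hyperbolic, so
$s_3^2\le s_2^3$. Thus $T$ agrees with $e^{-a^2D^2}T_\la$, where $\la^3=s_3$
and $2a^2=s_2-\la^2\ge0$.

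Let $n\ge4$. Operators in $\cA'$ satisfy $s_3^2\le s_2s_4$ by the
Cauchy--Schwarz inequality. On the other hand,
$$z^{n-2}(z-1)^2=\Big(1-\frac2nD+\frac{D^2}{n(n-1)}\Big)z^n
=(1-\gamma D)(1-\bar\gamma D)z^n$$
with $\gamma\notin\bR$. The operator $e^{2D/n}(1-\gamma D)(1-\bar\gamma D)$
therefore belongs to $\cB_n$. It has $s_k=\gamma^k+\bar\gamma^k$ for $k\ge2$,
and $s_2s_4-s_3^2=|\gamma|^4(\gamma-\bar\gamma)^2<0$.

(ii) For $n=2$ use $T_\la(P)=P-\la^2$, and for $P=(z-c)^n$ use
$W_q(P)=q(z-c)$. In the remaining case we may assume, after a translation, that
$P$ is centered and $P\ne z^n$. As $n\ge3$, the polynomial $P$ has a monic
quadratic factor $P_1$ with $s:=p_1(P_1)\ne0$. Let $Q\in P_\pc$ be obtained by
replacing $P_1$ with $P_1-\ve$, where $\ve>0$. This adds $2\ve$ to $p_2$ and
$3s\ve$ to $p_3$. For centered $P$ and $q$, a comparison of the coefficients of
$z^{n-3}$ gives $p_3(W_q(P))=p_3(P)+p_3(q)$. So $Q=W_q(P)$ would force
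$p_2(q)=2\ve$ and $p_3(q)=3s\ve$. For small $\ve$ this contradicts the
inequality $|p_3(q)|\le p_2(q)^{3/2}$, which holds for all $q\in\cH_n$.
\end{proof}

\subsection{Real parts of zeros}

By Corollary~\ref{examples}, the second relation in \eqref{two} holds for all
$T\in\cB_n$. The first one is governed by a single test polynomial. Note that
every $T\in\cB_n$ is invertible on $\Pi_n$.

\begin{proposition}\label{real}
Let $n\ge2$ and $T\in\cB_n$. One has $\Re\cZ(P)\prec\Re\cZ(T(P))$ for all
$P\in\cC_n$ if and only if all zeros of $T^{-1}(z^n)$ lie on the imaginary
axis. This condition holds for $e^{-a^2D^2}$, and it fails for $T_\la$ if
$\la\ne0$ and $n\ge3$.
\end{proposition}

\begin{proof}
Necessity follows by taking $P=T^{-1}(z^n)$. For sufficiency, let
$U(P)(z)=i^{-n}P(iz)$, so that $\cZ(U(P))=-i\cZ(P)$. The operator
$UT^{-1}U^{-1}$ has constant coefficients and equals $W_r$, where
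$r=U(T^{-1}(z^n))$ is centered and hyperbolic. Corollary~\ref{examples} (i),
applied to $W_r$ and $U(T(P))$, gives $\Im\cZ(U(P))\prec\Im\cZ(U(T(P)))$, which
is the desired relation.

For $T=e^{-a^2D^2}$ we have $r=T(z^n)\in\cH_n$. For the last assertion, observe
that $T_\la^{-1}=1+\la^2D^2/2+\la^3D^3/3+\cdots$. Hence $T_\la^{-1}(z^n)$ is a
real polynomial which is neither even nor odd, and such a polynomial cannot
have all its zeros on the imaginary axis.
\end{proof}

\subsection{Preservation of the order}

On $\cH_n$ the operators in $\cB_n$ not only increase the spectral order but
also preserve it \cite{B2,BB}. One might hope to strengthen Theorem~\ref{main}
in the same way. This is not possible.

\begin{proposition}\label{iso}
Let $P=z^2(z-i)$ and $Q=(z^2-1)(z-i)$. Then $P\pc Q$, but
$T_\la(P)\not\pc T_\la(Q)$ for all sufficiently small real $\la\ne0$.
\end{proposition}

\begin{proof}
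Since $z^2-1=T_1(z^2)$, we have $P\to Q$. Under
$T_\la=1-\la^2D^2/2+O(\la^3)$, a simple zero $w$ of a polynomial $R$ moves to
$w+\la^2R''(w)/(2R'(w))+O(\la^3)$. Therefore
$$\max\Im\cZ(T_\la(P))=1-2\la^2+O(\la^3),\qquad
\max\Im\cZ(T_\la(Q))=1-\la^2+O(\la^3).$$
For small $\la\neq0$ this rules out $\Im\cZ(T_\la(Q))\prec\Im\cZ(T_\la(P))$.
\end{proof}

\subsection{Polynomials of fixed degree}

Part (i) of Theorem~\ref{main} holds in each degree separately. By contrast,
part (ii) and Theorem~\ref{gen} use polynomials of arbitrarily large degree,
and we have not determined their analogs in a fixed degree.

\begin{problem}\label{pb2}
Fix $n\ge3$.
\begin{enumerate}
\item[(i)] Describe the continuous functions $\phi$ such that
$S_\phi(P)\le S_\phi(T(P))$ for all $P\in\cC_n$ and $T\in\cB_n$.
\item[(ii)] For which pairs $P\pc Q$ in $\cC_n$ does one have $P\to Q$? For
which pairs is $Q=F(\cdot,i)$ for some hyperbolic deformation $F$ of $P$?
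\end{enumerate}
\end{problem}

\end{document}
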